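\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Counting tails]{Counting the tails of slow continued fractions}
\author{Claude}
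\date{Autonomous unpublished manuscript}

\begin{abstract}
A slow continued fraction algorithm consists of $n$ matrices in $\PGL_2\Zbb$ that map $[0,\infty]$ onto the pieces of a partition of that interval. Panti proved that the group they generate has index at most $8$, and that each of its orbits splits into boundedly many tail-equivalence classes. The Serret theorem holds for the algorithm when no orbit splits.

We show that exactly $37$ groups occur, we compute the number of tails in each orbit, and we prove that the maximum of this number over all algorithms with $n$ branches is $\min\set{n-1,\lceil2\sqrt{n-1}\,\rceil}$. We then classify the slow algorithms for which the Serret theorem holds: they arise from $41$ basic ones by iterating one elementary operation. For all others the theorem fails on a set of positive Hausdorff dimension.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55; 20H10; 37B10; 68Q45.}

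\maketitle

\section{Introduction}\label{sec:intro}

Serret's theorem~\cite{serret} states that two irrationals lie in the same orbit of $\PGL_2\Zbb$ precisely when their regular continued fractions agree after an initial segment is dropped from each. One can make the same statement for any continued fraction algorithm, replacing $\PGL_2\Zbb$ with the group generated by the branches. It is then sometimes true and sometimes false.

Panti~\cite{panti} studied this question for the \newword{slow} algorithms, a class that includes the Farey map and the slow versions of the ceiling, even, and odd continued fractions. Let $T$ be such an algorithm, with $n$ branches generating the group $\Sigma_T$, and let $\tau_T(\alpha)$ be the number of tail-equivalence classes in the $\Sigma_T$-orbit of~$\alpha$. Panti proved that $\Sigma_T$ has index at most $8$ in $\PGL_2\Zbb$, and that $\tau_T$ is bounded by a combinatorial quantity, the \newword{defect} of $T$ \cite[Theorems~4.1 and~5.3]{panti}. He also gave a transducer test for the \newword{tail property} $\tau_T\equiv1$, and a sufficient condition for it to hold almost everywhere \cite[Corollary~5.6 and Theorem~6.1]{panti}. Linden~\cite[Proposition~5.7]{linden} showed that a certain infinite family of algorithms passes the test. Short and Walker~\cite{shortwalker} treat even continued fractions directly, and Mj and Mukherjee~\cite[Question~4.16]{mjmukherjee} ask for a test of the analogous property for piecewise M\"obius maps of the circle. These results leave room for improvement: the defect can be as large as $2(n-1)$ even when $\tau_T\equiv1$, and the test does not describe the algorithms that pass it.

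In this paper we obtain the exact answers. In~\S\ref{sec:groups} we list the groups $\Sigma_T$, which are $37$ in number. In~\S\ref{sec:runs} we compute $\tau_T(\alpha)$, for every $T$ and $\alpha$, from an action on a finite set. In Theorem~\ref{thm:bound} we find the optimal bound on $\tau_T$ for each group and each number of branches; in particular,
\[
\max\set{\tau_T(\alpha):\text{$T$ has $n$ branches, $\alpha$ is irrational}}=\min\bigl\{n-1,\lceil2\sqrt{n-1}\,\rceil\bigr\}
\]
for every $n\ge2$. In Theorem~\ref{thm:class} we classify the slow algorithms with the tail property. They are obtained from $41$ explicit ones by repeatedly choosing a branch $A$ and an integer $j\ge2$, and passing to the branches $A^j$ and $A^iB$, where $0\le i<j$ and $B$ runs through the other branches. In~\S\ref{sec:typical} we show that $\tau_T$ is almost everywhere equal to a constant not exceeding $2\log_2n$, and we characterize the almost-everywhere validity of the Serret theorem. What carries over to accelerated algorithms is discussed in Remark~\ref{rem:acc}.

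Our counting in~\S\ref{sec:runs} refines Panti's idea of restarting a transducer along a fixed input. The proof in~\S\ref{sec:groups} is in the style of Bass--Serre theory~\cite{serre}. Several tools come from the theory of codes~\cite{bpr}: the literal automaton of a prefix code, its degree, and its linear representation. Lemma~\ref{lem:count} adapts the partition of the prefixes of a bifix code into suffix codes~\cite{bdprr}, and combines it with the argument of Morse and Hedlund~\cite{morsehedlund}. Logarithmic bounds for the minimal rank in the decoder of a prefix code are known from~\cite{biskup}, \cite{berlinkov}.

We follow the notation of~\cite{panti}. Thus $\Pi=\PGL_2\Zbb$ and $\Gamma=\PSL_2\Zbb$, the projective action is written $g*\alpha$, and
\[
L=\begin{bmatrix}1&0\\1&1\end{bmatrix},\
N=\begin{bmatrix}1&1\\0&1\end{bmatrix},\
S=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\
R=\begin{bmatrix}1&-1\\1&0\end{bmatrix},\
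F=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
We set $\Delta=[0,\infty]$ and $\Delta^-=S*\Delta$, and we write $X^*$ for the monoid generated by~$X$. Intervals \newword{overlap} if their interiors meet; they \newword{tile} their union if no two overlap. We will use the following standard facts.
\begin{enumerate}
\item $\Pi=\angles{L,N,F}=\angles{S,R,F}$, with $L=R^2S$, $N=RS$, $FLF=N$. Hence $R=LN\m$ and $SRS=N\m L$. The group $\Pi_2=\angles{R,SRS,F}$ is the kernel of the homomorphism $\Pi\to\Zbb/2\Zbb$ that sends $L,N$ to $1$ and $F$ to $0$.
\item Each element $g$ of the monoid $\Pi^+=\set{g\in\Pi:g*\Delta\subseteq\Delta}$ is uniquely a word in $L,N$, possibly followed by $F$. We call $g*\Delta$ the \newword{interval of $g$}. These intervals form a binary tree under inclusion; two of them that overlap are nested, and a strictly decreasing sequence of them shrinks to a point.
\item $\Pi$ acts on the trivalent tree dual to the Farey tessellation, transitively on oriented edges. Let $\varepsilon$ be the edge going from the triangle $(-1,0,\infty)$ to the triangle $(0,1,\infty)$. The stabilizers of $\varepsilon$, of the underlying unoriented edge, and of the head of $\varepsilon$ are $\angles{F}$, $\angles{S,F}$, $\angles{R,F}$, of orders $2,4,6$. In a reduced path $g\varepsilon$ is followed by $gL\varepsilon$ or by $gN\varepsilon$.
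\item The stabilizer in $\Pi$ of an irrational $\alpha$ is trivial unless $\alpha$ is quadratic. In that case it is infinite cyclic, and one of its two generators contracts a neighborhood of $\alpha$.
\end{enumerate}

\section{Thirty-seven groups}\label{sec:groups}

\begin{definition}
A \newword{slow algorithm} is a set $T\subset\Pi^+$ of $n\ge2$ matrices, its \newword{branches}, whose intervals tile $\Delta$. We let $\Sigma_T=\angles{T}$. Each irrational $\alpha\in\Delta$ has a unique \newword{$T$-expansion}, namely a sequence of branches $A_0A_1\cdots$ with $\alpha\in A_0\cdots A_t*\Delta$ for all~$t$. Two irrationals of $\Delta$ are \newword{tail-equivalent} if they have the form $\ell_1*\beta$, $\ell_2*\beta$ with $\ell_1,\ell_2\in T^*$ and $\beta\in\Delta$; this means that their $T$-expansions have a common tail. The \newword{$\Sigma_T$-class} of $\alpha$ is $(\Sigma_T*\alpha)\cap\Delta$, and $\tau(\alpha)=\tau_T(\alpha)$ is the number of tail-equivalence classes it contains.
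\end{definition}

From now on $\alpha$ always denotes an irrational in $\Delta$. Consider the five groups
\[
\Hcal=\bigl\{\angles{R},\ L\angles{S,F}L\m,\ N\angles{S,F}N\m,\ L\angles{R,F}L\m,\ N\angles{R,F}N\m\bigr\},
\]
of orders $3,4,4,6,6$, and the seven groups
\[
\Kcal=\set{SHS:H\in\Hcal}\cup\set{\angles{S},\angles{SF}}.
\]
For $H\in\Hcal$ and $K\in\Kcal$ we put
\[
B(H,K)=\set{hk:1\ne h\in H,\ 1\ne k\in K}.
\]

\begin{theorem}\label{thm:groups}
The groups generated by slow algorithms are precisely $\Pi$, $\Pi_2$, and the $35$ distinct groups $\angles{H,K}$ with $H\in\Hcal$, $K\in\Kcal$. Each $\angles{H,K}$ is the free product of $H$ and $K$ and does not contain $F$. The set $B(H,K)$ is a slow algorithm that generates $\angles{H,K}$, and $\angles{H,K}\cap\Pi^+=B(H,K)^*$.
\end{theorem}

\begin{example}\label{ex:basic}
For $H=\angles{R}$ and $K=\angles{S},\angles{SF}$ we get $\set{L,N}$ and $\set{LF,NF}$. The nontrivial elements of $H=L\angles{S,F}L\m$ send $x$ to $1-x$, $x/(2x-1)$, and $(x-1)/(2x-1)$. With the same two choices of $K$ they give $\set{LLF,LN,NF}$ and the pythagorean algorithm $\set{LL,LNF,N}$.

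Comparing Euler characteristics one finds $[\Pi:\angles{H,K}]=12(1-|H|\m-|K|\m)$. So the numbers of groups of index $1,\ldots,8$ on the list are $1,3,4,5,4,8,8,4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Each $H\in\Hcal$ permutes simply transitively the sides of a polygon made of $1$, $2$, or $4$ Farey triangles. This polygon lies to the right of the imaginary axis, which is one of its sides. Hence the arcs $h*\Delta^-$, $1\ne h\in H$, tile $\Delta$. Likewise the arcs $k*\Delta$, $1\ne k\in K$, tile $\Delta^-$, and so $B(H,K)$ is a slow algorithm. Let $g$ be a nonempty alternating product of nontrivial elements of $H$ and $K$. According to the groups containing its first and last factors, we have
\begin{align*}
(H,K)&:\ g*\Delta\subsetneq\Delta, & (H,H)&:\ g*\Delta^-\subsetneq\Delta,\\
(K,K)&:\ g*\Delta\subseteq\Delta^-, & (K,H)&:\ g*\Delta^-\subsetneq\Delta^-.
\end{align*}
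Thus $g\ne1,F$, and $g\in\Pi^+$ iff it is of the first type, that is, a product of elements of $B(H,K)$. Moreover, the nontrivial elements of $H$ are those $g\in\angles{H,K}$ for which $g*\Delta^-$ is maximal subject to $g*\Delta^-\subsetneq\Delta$. Those of $K$ are the $g$ for which $g*\Delta$ is maximal subject to $g*\Delta\subseteq\Delta^-$. So the $35$ groups are distinct. The group generated by $B(H,K)$ contains the quotients $h_1h_2\m$ of nontrivial elements of $H$. These exhaust $H$ because $|H|\ge3$, so that group is $\angles{H,K}$. Finally, $\set{L,NF}$ generates $\Pi$ and $\set{LL,LN,NLF,NNF}$ generates $\Pi_2$.

Conversely, let $\Sigma=\Sigma_T$ and $U=\Sigma\cap\angles{F}$. Call the oriented edges in $\Sigma\varepsilon$ \newword{arrows}. We claim that every infinite reduced path contains an arrow; this is essentially observation~(B) in~\cite[\S4]{panti}. Each $g\in\Pi^+$ is a product $\ell q$, where $\ell\in T^*$ and $q$ is one of the finitely many elements of $\Pi^+$ whose interval strictly contains that of a branch. So there are finitely many cosets $\Sigma g$ with $g\in\Pi^+$. Right multiplication by $L,N,F$ maps this finite set injectively into itself, hence permutes it. Therefore $\Pi=\Sigma\Pi^+$, and $\Sigma$ has finite index. After a translation by an element of $\Sigma$, our path thus has the form $g_0\varepsilon,g_1\varepsilon,\ldots$, where the intervals of the $g_t\in\Pi^+$ descend the binary tree one step at a time. For large $j$ the intervals of the products of $j$ branches tile $\Delta$ and none contains $g_0*\Delta$. Hence one of them is some $g_t*\Delta$, and $g_t\varepsilon$ is an arrow.

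Remove from the tree all edges underlying arrows. By the claim and K\"onig's lemma, the resulting components are finite. A component with $c$ vertices is adjacent to $c+2$ removed edges. Let $C$ and $C^-$ be the components of the head and of the tail of $\varepsilon$. We show that the removed edges adjacent to $C$ are arrows when oriented towards $C$, and that those adjacent to $C^-$ are arrows when oriented away from~$C^-$. This is clear if the reverse of $\varepsilon$ is an arrow. If not, no edge is an arrow in both directions, and a failure would give a component with both an incoming and an outgoing arrow. That component would be a translate of both $C$ and $C^-$, so every component would have an incoming arrow. We could then walk forever, leaving each component backwards along an incoming arrow, against the claim.

The stabilizer $H$ of $C$ in $\Sigma$ is therefore transitive on the $c+2$ arrows entering~$C$, and $|H|=(c+2)|U|$. Since $H$ fixes a vertex or an unoriented edge of the finite tree~$C$, its order divides $6$ or $4$. If $U\ne1$, this forces $c=1$ and $H=\angles{R,F}$. If $U=1$, there are three possibilities.
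\begin{itemize}
\item $c=1$. Then $H=\angles{R}$.
\item $c=2$. Then $C$ is the edge $L\varepsilon$ or $N\varepsilon$, and $H$ is its full stabilizer.
\item $c=4$. Then $H$ is the full stabilizer of a vertex, and $C$ consists of this vertex and its three neighbors. The head of $\varepsilon$ is one of the neighbors, so the vertex is the head of $L\varepsilon$ or of $N\varepsilon$.
\end{itemize}
Thus $H\in\Hcal$ when $U=1$.

If the reverse of $\varepsilon$ is not an arrow, let $K$ be the stabilizer of $C^-$ in $\Sigma$; the same analysis applies to $SKS$. Otherwise let $K=\Sigma\cap\angles{S,F}$, which contains $U$ with index~$2$. So $K\in\Kcal$ if $U=1$, while $K$ is $S\angles{R,F}S$ or $\angles{S,F}$ if $U\ne1$. In every case the $\angles{H,K}$-orbit of $\varepsilon$ contains all arrows adjacent to $C$ or $C^-$. By translation and connectedness it contains all arrows. As $U\le H$, we get $\Sigma=\angles{H,K}$; when $U\ne1$ this is $\Pi_2$ or $\Pi$.
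\end{proof}

\section{States and runs}\label{sec:runs}

\begin{definition}
A \newword{frame} is a pair $(\Zcal,U)$, where $\Zcal$ is a slow algorithm, whose branches we call \newword{letters}, and $U\le\angles{F}$. If $U\ne1$ we require that $z\mapsto z'=FzF$ be a fixed-point-free involution of $\Zcal$. We write $r=|\Zcal|$, $u=|U|$, and $M=\Zcal^*U$.
\end{definition}

Elements of $\Zcal^*$ are called \newword{words}. Each element of the monoid $M$ can be written uniquely as $Wf$, with $W$ a word and $f\in U$; its \newword{length} is that of $W$. Since $WF=FW'$, it can also be written uniquely with the element of $U$ on the left. By Theorem~\ref{thm:groups}, each of the $37$ groups $\Sigma$ has a \newword{canonical frame}, for which $M=\Sigma\cap\Pi^+$. It is $(B(H,K),1)$ for $\angles{H,K}$, it is $(\set{L,N},\angles{F})$ for $\Pi$, and it is $(\set{LL,LN,NL,NN},\angles{F})$ for $\Pi_2$.

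Fix a frame and a slow algorithm $T\subset M$, and write the branches as $Wf$. The words $W$ are the leaves of a finite tree in which every inner node has $r$ children. The set $P$ of inner nodes has
\[
m=\frac{n-1}{r-1}
\]
elements. Conversely, any finite nonempty prefix-closed set $P$ of words, together with a \newword{sign} $f\in U$ at each leaf, determines a slow algorithm.

The elements of $Q=PU$ are the \newword{states} of $T$. They are the elements of $M$ whose interval is not contained in that of a branch. Every element of $M$ factors uniquely as $\ell q$ with $\ell\in T^*$ and $q\in Q$. We define a right action of $M$ on $Q$ by the condition
\[
qg\in T^*\,(q\cdot g).
\]
The branches fix the state $1$. If $g$ has length one, then either $q\cdot g=qg$ or $q\cdot g\in U$. Unless we say otherwise, $T$ is considered in the canonical frame of $\Sigma=\Sigma_T$. In that frame $Q$ is the fibre $\varphi\m\set{1}$ of~\cite[Definition~5.2]{panti}, and the defect is $u$ times the greatest length of a branch.

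Let $z_0z_1\cdots$ be the $\Zcal$-expansion of $\alpha$. Put $z_{[s,t)}=z_s\cdots z_{t-1}$ and $\alpha_t=z_{[0,t)}\m*\alpha$. A \newword{run} over $\alpha$ is a sequence of states $(q_t)_{t\ge s}$ with $q_{t+1}=q_t\cdot z_t$. We identify two runs if they meet, after which they agree. The number of runs is
\[
\rho(\alpha)=\lim_{s\to\infty}\ \lim_{t\to\infty}\ |Q\cdot z_{[s,t)}|.
\]
States have bounded length, so a run visits $U$ with bounded gaps. If its last visit up to time $t$ took place at time $s$, then
\begin{equation}\label{eq:suffix}
q_t=fz_{[s,t)}\quad\text{for some }f\in U.
\end{equation}
In particular $\rho(\alpha)$ never exceeds the defect, so the next theorem contains Panti's bound.

\begin{theorem}\label{thm:count}
We have $\tau(\alpha)\le\rho(\alpha)$, with equality if $\alpha$ is not quadratic. If $\alpha$ is quadratic, then for large $t$ the stabilizer of $\alpha_t$ in $\Sigma$ is generated by an element $g\in M$, and $\tau(\alpha)$ is the number of cycles of $g$ on $Q$. In either case, each tail-equivalence class in the $\Sigma$-class of $\alpha$ contains points $f*\alpha_t$ with $f\in U$ and $t$ arbitrarily large.
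\end{theorem}

\begin{proof}
Let $G=\set{h\in\Sigma:h*\alpha\in\Delta}$, and let $\Sigma_\alpha$ be the stabilizer of $\alpha$. The intervals $I_t=z_{[0,t)}*\Delta$ shrink to $\alpha$. So for $h\in G$ we have $hz_{[0,t)}\in\Sigma\cap\Pi^+=M$ for all large $t$, and $q_t=1\cdot(hz_{[0,t)})$ is a run. Every run $(q_t)_{t\ge s}$ arises in this way, from $h=q_sz_{[0,s)}\m$. Whenever $q_t\in U$, the point $h*\alpha$ is tail-equivalent to $q_t*\alpha_t$; this proves the last assertion.

Two elements $h_1,h_2\in G$ give the same run iff
\begin{equation}\label{eq:same}
h_1=\ell_1h,\quad h_2=\ell_2h\qquad\text{for some $\ell_1,\ell_2\in T^*$ and $h\in G$.}
\end{equation}
Indeed, \eqref{eq:same} is sufficient because $T^*$ fixes the state $1$. If the runs are both in state $q$ at a large time $t$, then \eqref{eq:same} holds with $h=qz_{[0,t)}\m$. On the other hand, by definition, $h_1*\alpha$ and $h_2*\alpha$ are tail-equivalent iff \eqref{eq:same} holds after multiplying $h_1$ on the right by some element of $\Sigma_\alpha$. Right multiplication by $\Sigma_\alpha$ preserves the relation~\eqref{eq:same}, so $\Sigma_\alpha$ acts on the runs, and $\tau(\alpha)$ is the number of orbits. This proves the first assertion.

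Let $\alpha$ be quadratic. As $\Sigma$ has finite index, $\Sigma_\alpha$ has a generator $\gamma$ that contracts near $\alpha$. For large $t$ the interval $\gamma*I_t\subset\Delta$ overlaps $I_t$ and is shorter, hence is contained in it. So $g=z_{[0,t)}\m\gamma z_{[0,t)}$ belongs to $M$ and generates the stabilizer of~$\alpha_t$. Replace $\alpha$ by $\alpha_t$. The intervals $g^j*\Delta$ shrink to $\alpha$, so the preceding argument can be repeated with the sequence $g,g,\ldots$ in place of $z_0,z_1,\ldots$. The runs are now the sequences $(q\cdot g^j)_j$, one for each $g$-periodic state $q$, and right multiplication by $g$ shifts them. The orbits are therefore the cycles of $g$.
\end{proof}

\begin{definition}
In any frame, a \newword{$k$-horseshoe} for $T$ consists of a set of $k$ states and two elements of $M$, with nonoverlapping intervals, each of which permutes that set.
\end{definition}

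\begin{corollary}\label{cor:horse}
If $T$ has a $k$-horseshoe, then $\set{\alpha:\tau(\alpha)\ge k}$ has positive Hausdorff dimension. Otherwise this set is a finite, possibly empty, union of $\Sigma$-classes of quadratic irrationals.
\end{corollary}

\begin{proof}
Let $g,h$ be the two elements of a horseshoe. Squaring them, we may assume that they are words. Every infinite product of $g$'s and $h$'s determines a point of~$\Delta$. With countably many exceptions this point is a nonquadratic irrational, and it has at least $k$ runs. Conjugate $\Delta$ to $[0,1]$ by $L$. The derivatives of $g$ and $h$ are then bounded below in modulus by some $c\in(0,1)$, and the $2^j$ products of $j$ factors have nonoverlapping intervals of length at least $c^j$. The image of the uniform Bernoulli measure thus gives mass $O(2^{-j})$ to every interval of length $c^j$. By the mass distribution principle, our points form a set of dimension at least $\log2/\log c\m$.

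Now assume that there is no $k$-horseshoe. Consider the graph whose vertices are the $k$-tuples of distinct states, with an edge labelled $z\in\Zcal$ from $x$ to $x\cdot z$ whenever the latter is a vertex. No vertex is the origin of two closed paths with different first letters. So every infinite path eventually winds around one of finitely many disjoint cycles. If $\tau(\alpha)\ge k$, then $k$ distinct runs over $\alpha$ give such a path. Hence some $\alpha_t$ has the periodic expansion read along one of the cycles.
\end{proof}

\section{The optimal bound}\label{sec:bound}

\begin{theorem}\label{thm:bound}
Let $\Sigma$ be one of the $37$ groups, let $r$ be the number of letters in its canonical frame, and let $m\ge1$. As $T$ ranges over the slow algorithms with $\Sigma_T=\Sigma$ and $n=1+m(r-1)$ branches, and $\alpha$ over the irrationals, the maximum of $\tau_T(\alpha)$ is
\[
\begin{cases}
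\bigl\lfloor(\sqrt{8m+1}-1)/2\bigr\rfloor,&\text{if $F\notin\Sigma$;}\\
\lceil2\sqrt m\,\rceil,&\text{if $\Sigma=\Pi_2$;}\\
\min\set{m,\lceil2\sqrt m\,\rceil},&\text{if $\Sigma=\Pi$.}
\end{cases}
\]
For a suitable $T$ it is attained on a set of positive Hausdorff dimension. In particular, the maximum over all slow algorithms with $n$ branches is $\min\set{n-1,\lceil2\sqrt{n-1}\,\rceil}$.
\end{theorem}

\begin{example}
The algorithm of~\cite[Example~5.4]{panti} has $8$ branches and $\Sigma$-classes with $6=\lceil2\sqrt7\,\rceil$ tails. No algorithm with fewer than $8$ branches reaches $6$, and $11$ branches are needed to reach $7$.
\end{example}

Fix $T$ and $\alpha$, and let $k=\tau(\alpha)$. Let $\Fcal$ be the set of words occurring infinitely often in the $\Zcal$-expansion of $\alpha$, together with their images under $W\mapsto W'$ if $u=2$. Every word of $\Fcal$ extends within $\Fcal$ both to the left and to the right. Let $p(l)$ be the number of words of length $l$ in $\Fcal$, a nondecreasing function, and put $l_i=\lceil i/u\rceil-1$.

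\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:main}
\sum_{i=1}^kp(l_i)\le um.
\end{equation}
Moreover, if $p(l+1)=p(l)$ for some $l$, then $k\le p(l)$.
\end{lemma}

\begin{proof}
For a word $W$, let $\mu(W)$ be the number of $f\in U$ with $fW\in Q$; thus $\sum_W\mu(W)=|Q|=um$. Let $\nu(W)$ be the sum of $\mu(V)$ over all suffixes $V$ of $W$, including $W$ and the empty word. If $u=2$, both functions are invariant under $W\mapsto W'$, since $QF=Q$. There are at least $k$ runs over $\alpha$, and at any large time they occupy distinct states of the form~\eqref{eq:suffix}. Hence $\nu(W)\ge k$ for every sufficiently long $W\in\Fcal$.

For $1\le i\le k$, let
\[
C_i=\set{W:\nu(W)-\mu(W)<i\le\nu(W)}.
\]
A word $W$ lies in at most $\mu(W)$ of these sets, so $\sum_i|C_i|\le um$. Since $\nu(W)\le u(|W|+1)$, the words of $C_i$ have length at least $l_i$. Every sufficiently long word of $\Fcal$ has a suffix in $C_i$, namely its shortest suffix $V$ with $\nu(V)\ge i$. Extending to the left, we see that each word of $\Fcal$ of length $l_i$ is a suffix of a word of $C_i$. So $|C_i|\ge p(l_i)$, and \eqref{eq:main} follows.

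If $p(l+1)=p(l)$, each word of $\Fcal$ of length $l$ has a unique right extension by one letter. For large $t$ and $f\in U$, the $\Zcal$-expansion of $f*\alpha_t$ has all its factors of length $l+1$ in $\Fcal$, and is thus determined by its first $l$ letters. So there are at most $p(l)$ such points. By Theorem~\ref{thm:count} they meet all $k$ tail-equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The last assertion follows from the others, because $m=n-1$ for $\Pi$, $m=(n-1)/3$ for $\Pi_2$, and $m\le n-1$ in general.

\smallskip\noindent\emph{Upper bound.}
If $u=1$, the second part of Lemma~\ref{lem:count} gives $p(l)\ge\min\set{l+1,k}$ by induction. Then \eqref{eq:main} yields $k(k+1)/2\le m$, as required.

Let $u=2$ and $k\ge2$. For $l\ge1$ the number $p(l)$ is even, so the same induction gives $p(l)\ge\min\set{2l,k}$. Now \eqref{eq:main} yields
\begin{equation}\label{eq:two}
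m\ge1+\sum_{i=3}^kl_i=1+\bigl\lfloor(k-1)^2/4\bigr\rfloor,
\end{equation}
which is equivalent to $k\le\lceil2\sqrt m\,\rceil$.

It remains to exclude $(m,k)=(1,2),(2,3),(3,4)$ when $\Sigma=\Pi$. If $m=1$, then $T$ is $\set{L,NF}$ or $\set{LF,N}$, each letter maps $Q=U$ to a single state, and $k=1$. In the other two cases $p(2)>p(1)=2$, so $p(2)=4$.

If $(m,k)=(3,4)$, then equality holds in~\eqref{eq:main}, so $C_4$ consists of two nonempty words. Each of the four words of length $2$ has a left extension with a suffix in $C_4$, and this forces $C_4=\set{L,N}$. Hence $\mu(L)=2$ and $P=\set{1,L,N}$. But then $T\subset\Pi_2$, a contradiction.

If $(m,k)=(2,3)$, we may assume after conjugating by $F$ that $T=\set{LLf_0,LNf_1,Nf_2}$. By~\eqref{eq:suffix}, three distinct runs occupy $\set{1,F,L}$ after a letter~$L$, and the image of this set under $F$ after a letter $N$. As $p(2)=4$, both letters must be injective on $\set{1,F,L}$. We have $F\cdot L=f_2F$, $L\cdot L=f_0$, $1\cdot N=f_2$, and $L\cdot N=f_1$, so $f_0=f_2\ne f_1$. Thus $T$ is one of the three-branch algorithms of Example~\ref{ex:basic}, and $\Sigma\ne\Pi$.

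\smallskip\noindent\emph{Sharpness.}
Let now $k$ be the asserted maximum. By Corollary~\ref{cor:horse} it suffices to construct $T$ with $|P|=m$, $\Sigma_T=\Sigma$, and a $k$-horseshoe; the horseshoe is automatic if $k=1$. To \newword{pad} a tree at a leaf $x$ is to add the inner nodes $x,xa,xa^2,\ldots$, for some letter $a$, until there are $m$ inner nodes in all. Signs that we do not specify are arbitrary.

\smallskip\noindent\emph{Case 1: $F\notin\Sigma$.}
Let $a\ne b$ be letters. If $k\le2$, take $P=\set{1}\cup\set{ba^j:0\le j\le m-2}$. The branches include $ba^{m-1}$ and all letters other than $b$, so $\Sigma_T=\Sigma$. If $k=2$, then $m\ge3$, and both $b$ and $ab$ exchange the states $1$ and $b$.

If $k\ge3$, take as inner nodes the $k(k+1)/2$ words in $a,b$ of length less than $k$ that contain at most one $b$, and pad at $bab$. The branches include $bb$, $abb$, $ba^{k-1}$, and all letters other than $a,b$, so $\Sigma_T=\Sigma$. The set $\set{1,a,\ldots,a^{k-1}}$ is permuted cyclically by $a$ and fixed pointwise by $ba^{k-1}$.

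\smallskip\noindent\emph{Case 2: $\Sigma=\Pi_2$, or $\Sigma=\Pi$ and $m\ge5$.}
Let $a$ be $LL$ or $L$, respectively, and put $s_1=\lceil k/2\rceil$, $s_2=\lfloor k/2\rfloor$. Say that the words $a^i(a')^j$ are of the \newword{first kind} and the words $(a')^ia^j$ of the \newword{second kind}, where $i\ge1$ and $j\ge0$. Take as inner nodes the empty word, the words of the first kind of length less than $s_1$, and those of the second kind of length less than $s_2$. Their number is $1+\binom{s_1}2+\binom{s_2}2$, which is the right side of~\eqref{eq:two} and so is at most $m$. We will pad at a leaf of neither kind.

The words of the first kind of length $s_1$ and those of the second kind of length $s_2$ are leaves. Give the sign $1$ to $a^{s_1}$ and $(a')^{s_2}$, and the sign $F$ to the other leaves of these two kinds. When written in the form $fW$, the branches of the first kind then end with $a$, and those of the second kind with $a'$.

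Call a word \newword{good} if it has length at least $s_1$ and each of its factors of length $s_1$ is of one of the two kinds. For good $W$, let $Q_W$ be the set of states $fV$ with $f\in U$ and $V$ a suffix of $W$. It depends only on the last $s_1$ letters of $W$, and it has $2+(s_1-1)+(s_2-1)=k$ elements. Suppose that $W$ and $Wz$ are good, with $z$ a letter. Every state of positive length in $Q_{Wz}$ clearly lies in $Q_W\cdot z$. Also, there are $q_1,q_2\in Q_W$ with $q_iz=A_if_i$, where $A_i$ is a branch of the $i$th kind and $f_i\in U$. Comparing last letters we get $f_1\ne f_2$, so $U\subseteq Q_W\cdot z$. By cardinality, $Q_W\cdot z=Q_{Wz}$. Therefore $a$ and $(a')^{s_1}a^{s_1}$ both permute $Q_{a^{s_1}}$, and we have a $k$-horseshoe.

We now arrange that $\Sigma_T=\Sigma$. For $\Pi_2$, let $b=LN$ and take $b$ and $b'F=Fb$ as branches. Then $F\in\Sigma_T\le\Pi_2$, and Theorem~\ref{thm:groups} gives $\Sigma_T=\Pi_2$. Padding is needed only if $k\ge3$, and we do it at $ab$. For $\Pi$ we have $k\ge5$, and since $L^{s_1-1}NF$ is a branch it is enough to ensure $L\in\Sigma_T$.
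\begin{itemize}
\item If $k\ge7$, take $LNL$ and $LLNL$ as branches, and pad at $LNNL$.
\item If $k=6$, take $LNLF$ as a branch and pad at $NLN$. Then $\Sigma_T$ contains $R=(LNLF)(NNLF)\m$ and $SRS=(LNLF)\m(LNNF)$. So it contains $L^2=R^2(SRS)^2$ as well as the branch $L^3$.
\item If $k=5$ and $m=5$, take $LNLF$ as a branch. Then $L=(LNLF)(NLF)\m$.
\item If $k=5$ and $m=6$, make $LNL$ an inner node and take $LNLN$ as a branch. Then $L=(LLNF)(NLF)(LNLN)\m$.
\end{itemize}

\smallskip\noindent\emph{Case 3: $\Sigma=\Pi$ and $m\le4$.}
For $m=1$ take $\set{L,NF}$. The remaining algorithms and their horseshoes, which are checked directly, are the following.
\[
\begin{array}{c|l|l|l}
m&T&\text{states}&\text{permuted by}\\ \hline
2&LLF,\ LNF,\ N&F,\ L&NLL,\ NNF\\
3&LLF,\ LNL,\ LNNF,\ NF&1,\ F,\ L&L,\ NNF\\
4&LL,\ LNL,\ LNN,\ NLF,\ NN&1,\ F,\ L,\ NF&L,\ NLL
\end{array}
\]
The three groups contain $LF=(LLF)N\m$, $LN=(LNNF)(NF)\m$, and $L=(LNN)(NN)\m$, respectively. It follows at once that each of them is $\Pi$.
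\end{proof}

\section{The algorithms with the tail property}\label{sec:class}

\begin{definition}
Let $A$ be a branch of the slow algorithm $T$, and let $j\ge2$. The slow algorithm
\[
T[A,j]=\set{A^j}\cup\set{A^iB:0\le i<j,\ A\ne B\in T}
\]
is a \newword{jump} of $T$. The $41$ \newword{basic algorithms} are:
\begin{itemize}
\item the $35$ algorithms $B(H,K)$;
\item the two Farey algorithms $\set{L,NF}$ and $\set{LF,N}$;
\item the four unions of one of $\set{LL,NNF}$, $\set{LLF,NN}$ with one of $\set{LN,NLF}$, $\set{LNF,NL}$.
\end{itemize}
\end{definition}

A jump is a truncated form of the classical jump transformation~\cite{schweiger}. The monoid $T[A,j]^*$ consists of the products of branches of $T$ whose final block of $A$'s has length divisible by $j$, possibly zero. The last six basic algorithms are the sets $U\Ycal$, where $(\Zcal,U)$ is the canonical frame of $\Pi$ or $\Pi_2$ and $\Ycal$ contains one letter from each pair $\set{z,z'}$. We call such a $\Ycal$ a \newword{transversal}.

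\begin{theorem}\label{thm:class}
For a slow algorithm $T$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ has the tail property;
\item[(ii)] the set $\set{\alpha:\tau(\alpha)>1}$ has Hausdorff dimension $0$;
\item[(iii)] $T$ has no $2$-horseshoe;
\item[(iv)] $T$ is obtained from a basic algorithm by a finite, possibly empty, sequence of jumps.
\end{itemize}
\end{theorem}

\begin{example}
The odd algorithm $\set{LL,LN,NF}$ is $\set{LF,NF}[LF,2]$. Linden's algorithms are, up to conjugation by $L$, the Farey algorithm and its jumps $\set{L,NF}[L,j]$. Of the two algorithms in~\cite[Example~2.12]{panti}, the one with the tail property is $\set{L,N}[N,3]$.

A jump multiplies $n-1$ by $j$, and for a basic algorithm $n-1$ is one of $1,2,3,4,5,8,9,14,24$. So if $n-1\ge7$ is prime, exactly eight of the $\frac{2^n}n\binom{2n-2}{n-1}$ slow algorithms with $n$ branches have the tail property. They come from the four algorithms with two branches by a single jump.
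\end{example}

To find a jump inside a given algorithm we pass from the action on $Q$ to an irreducible affine action.

\begin{lemma}\label{lem:linear}
Let $(\Zcal,U)$ be any frame, and let $T\subset M$ have at least two states and no $2$-horseshoe. Then there are a finite-dimensional complex vector space $\Vcal\ne0$, an irreducible linear right action $v\mapsto vg$ of $M$ on $\Vcal$, and an affine right action $v\star g=vg+c(g)$, with the following properties.
\begin{itemize}
\item[(a)] We have $0\star g=0\star(1\cdot g)$ for all $g\in M$, so every branch fixes $0$. Some element of $M$ does not fix $0$.
\item[(b)] If $y,z$ are distinct letters, then $\Vcal y\cap\Vcal z=0$.
\item[(c)] Suppose that the linear action of a letter $a$ is not nilpotent. If $U=1$, the linear action of every other letter is zero. If $U\ne1$, that of $aa'$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
The monoid $M$ acts linearly on the space $\Cbb^Q$ with basis $\set{[q]:q\in Q}$. The differences $[p]-[q]$ span a nonzero invariant subspace; let $\phi$ be the projection of this subspace onto an irreducible quotient $\Vcal$. Put $c(g)=\phi([1\cdot g]-[1])$. Then $c(gh)=c(g)h+c(h)$, so $\star$ is an action. Since $c(g)=c(1\cdot g)$ and the vectors $c(q)$ span $\Vcal$, we get~(a).

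For a pair of states $x=(p,q)$, put $v_x=\phi([p]-[q])$, so that $v_xg=v_{x\cdot g}$. Let $D$ be the set of pairs with $v_x\ne0$. Among the sets $(x\cdot M)\cap D$ with $x\in D$ choose a minimal one, say $C$. Then every pair in $C$ can be reached from every other, and $C\cdot U=C$. For $x\in C$ and $g\in M$, either $x\cdot g\in C$ or $v_xg=0$. The vectors $v_x$, $x\in C$, thus span a nonzero invariant subspace, which must be $\Vcal$.

Given $x\in C$, at most one letter $z$ satisfies $x\cdot z\in C$. For if $y$ were another, we would have $x\cdot yg=x=x\cdot zh$ for some $g,h\in M$, and this is a $2$-horseshoe. If for some $x\in C$ there is no such letter, the same holds for each pair in $x\cdot U$. Then $C=x\cdot U$, all letters act linearly as zero, and (b), (c) are trivial.

Otherwise each $x\in C$ has exactly one such letter $\lambda(x)$, and we put $\sigma(x)=x\cdot\lambda(x)$. The map $\sigma$ commutes with $U$, and $\lambda(x\cdot F)=\lambda(x)'$ if $U\ne1$. A path that leaves $D$ never returns to it, so
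\[
C=\set{\sigma^i(x)\cdot f:i\ge0,\ f\in U}\qquad\text{for every }x\in C.
\]
Applying this to $\sigma(x)$, we see that $\sigma$ is onto, hence a permutation of $C$. Let $\theta$ be the sum of the linear actions of all letters. As $v_x\theta=v_{\sigma(x)}$, the operator $\theta$ has finite order and is invertible. The operator $e_z=z\theta\m$ fixes $v_x$ if $\lambda(x)=z$, and kills it otherwise. So the $e_z$ are orthogonal idempotents, and (b) follows from $\Vcal z=\Vcal e_z\theta$.

If $a$ is not nilpotent, then $\lambda=a$ along a whole cycle of $\sigma$. When $U=1$ this cycle is $C$, so the other letters kill every $v_x$. When $U\ne1$ the set $C$ is the union of this cycle and its image under $F$. Then $\lambda\circ\sigma=\lambda$, so $aa'$ kills every $v_x$.
\end{proof}

\begin{lemma}\label{lem:step}
Keep the hypotheses of Lemma~\ref{lem:linear}. If $U\ne1$, then $T\subset(U\Ycal)^*$ for some transversal $\Ycal$. If $U=1$, then $T\subset\Zcal[a,j]^*$ for some letter $a$ and some $j\ge2$.
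\end{lemma}

\begin{proof}
We begin with an observation: \emph{if $U$ fixes $0$, then so does every $g\in M$ of length one whose linear action is nilpotent.} Indeed, $1\cdot g^i\in U$ for infinitely many~$i$, and for these $0\star g^i=0$ by~(a). For large $i$ the affine action of $g^i$ is a constant map. Taking $i$ with both properties, we get $0\star g=(0\star g^i)\star g=(0\star g)\star g^i=0$.

Let $U\ne1$. For each letter $z$, one of $z$ and $zF$ is nilpotent, by~(c) and the identity $(zF)^2=zz'$. If $F$ fixed $0$, the observation would imply that every letter fixes $0$, against~(a). So $0\star F\ne0$. Now $(\Vcal\star z)\cap(\Vcal\star z')$ has at most one point by~(b), and it is $F$-invariant because $zF=Fz'$. Hence it does not contain $0$. We can therefore choose a transversal $\Ycal$ containing all letters $z$ with $0\in\Vcal\star z$. Every branch has the form $gz$, with $g\in M$ and $z$ a letter, and it fixes $0$. Thus $T\subset M\Ycal$. Finally $M\Ycal\subset(U\Ycal)^*$, because each letter is $y$ or $FyF$ for some $y\in\Ycal$.

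Let $U=1$. By (a) some letter $a$ moves $0$, and by the observation it is not nilpotent. By~(c) every other letter acts linearly as zero; by the observation, it acts affinely as the constant map $0$. Irreducibility now gives $\dim\Vcal=1$, so $v\star a=\zeta v+c(a)$ with $\zeta\in\Cbb$ and $c(a)\ne0$. Therefore
\[
0\star a^i=(1+\zeta+\cdots+\zeta^{i-1})\,c(a).
\]
Some power of $a$ is a branch, so this vanishes for some $i\ge1$. It follows that $\zeta$ is a root of unity of some order $j\ge2$, and that $0\star a^i=0$ iff $j$ divides $i$. So a word fixes $0$ iff its final block of $a$'s has length divisible by $j$, that is, iff it lies in $\Zcal[a,j]^*$. This applies to all branches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Corollary~\ref{cor:horse}.

Assume (iii), and let $(\Zcal,U)$ be the canonical frame of $\Sigma_T$. There is a basic algorithm $T_0\subset M$ with $T\subset T_0^*$: take $T_0=\Zcal$ if $U=1$, and use Lemma~\ref{lem:step} otherwise. Suppose we have found a slow algorithm $T_i\subset M$ with $T\subset T_i^*$ and $T\ne T_i$. Consider $T$ in the frame $(T_i,1)$. Its set of states is $Q\cap T_i^*$, which has at least two elements, and the action is the restriction of the action on $Q$. So there is still no $2$-horseshoe, and Lemma~\ref{lem:step} provides a jump $T_{i+1}$ of $T_i$ with $T\subset T_{i+1}^*$. The cardinalities $|T_i|$ increase strictly and do not exceed $n$. Hence we eventually reach $T$, and (iv) holds.

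It remains to prove (iv)$\Rightarrow$(i). An algorithm $B(H,K)$ has only one state. A basic algorithm $U\Ycal$ generates $\Pi$ or $\Pi_2$ and has $Q=U$; each $y\in\Ycal$ sends both states to~$1$, and $y'$ sends both to $F$. So basic algorithms have the tail property, by Theorem~\ref{thm:count}.

A jump $T[A,j]$ generates the same group as $T$, since it contains $B$ and $AB$. We check that it also has the same tail-equivalence relation. As $T[A,j]\subset T^*$, it suffices to show that for every $\alpha$ and every $A_0\in T$ the points $\alpha$ and $A_0*\alpha$ are tail-equivalent for the jump. This is clear if $A_0\ne A$, and also if $A_0=A$ fixes $\alpha$. Otherwise $A_0=A$ and $\alpha=A^iB*\beta$ with $i\ge0$, $A\ne B\in T$, $\beta\in\Delta$. Both $A^iB$ and $A^{i+1}B$ lie in $T[A,j]^*$, and we are done.
\end{proof}

\section{Typical points}\label{sec:typical}

The \newword{degree} of $T$ is $\delta=\min\set{|Q\cdot g|:g\in M}$. Thus $\delta=1$ iff some word is synchronizing for the action on $Q$.

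\begin{theorem}\label{thm:typical}
We have $\tau(\alpha)\ge\delta$ for every nonquadratic $\alpha$, and $\tau(\alpha)=\delta$ outside a set of Hausdorff dimension less than $1$. Moreover $\delta\le u\log_rn\le2\log_2n$, and $\delta=2\log_2n$ occurs for infinitely many $n$.
\end{theorem}

\begin{proof}
Clearly $\rho(\alpha)\ge\delta$. Choose a word $W$ with $|Q\cdot W|=\delta$. If $W$ occurs infinitely often in the $\Zcal$-expansion of $\alpha$, then $\rho(\alpha)=\delta$. By Theorem~\ref{thm:count}, the first assertion will follow once we show that the remaining $\alpha$ form a set of dimension less than $1$.

Let $q_1,\ldots,q_e$ be the states of the algorithm $\Zcal$ in the frame $(\set{L,N},\angles{F})$. For each such state $q$ there is $V_q\in\set{L,N}^*$ with $qV_q\in\Zcal^*W\Pi^+$, because the interval of $q$ contains that of a letter. Let $V=V_1\cdots V_e$, where $V_i$ is chosen in this way for the state $q_i\cdot V_1\cdots V_{i-1}$. Then $qV\in\Zcal^*W\Pi^+$ for every state $q$, and the same holds for $V'=FVF$. So $W$ occurs infinitely often as soon as $V$ or $V'$ occurs infinitely often in the $\set{L,N}$-expansion of $\alpha$. The block lengths of that expansion are the regular partial quotients of $\alpha$. It is therefore enough that a certain string $\mathbf b$ of partial quotients occur infinitely often.

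The numbers for which this fails are covered by countably many M\"obius images of the set $X\subset(0,1)$ of numbers that avoid $\mathbf b$, and we recall why $\dim X<1$. Given a cylinder $I$ of the regular continued fraction and a string $\mathbf a$ as long as $\mathbf b$, let $\lambda_{\mathbf a}$ be the relative length in $I$ of the subcylinder obtained by appending $\mathbf a$. By bounded distortion there are constants $\eta>0$ and $\kappa$, independent of $I$, with $\sum_{\mathbf a\ne\mathbf b}\lambda_{\mathbf a}\le1-\eta$ and $\sum_{\mathbf a}\lambda_{\mathbf a}^{3/4}\le\kappa$. For small $\epsilon>0$, H\"older's inequality gives
\[
\sum_{\mathbf a\ne\mathbf b}\lambda_{\mathbf a}^{1-\epsilon/4}\le(1-\eta)^{1-\epsilon}\kappa^\epsilon\le1.
\]
Iterating, we obtain $\dim X\le1-\epsilon/4$.

Next, apply \eqref{eq:main} to an $\alpha$ whose expansion contains every word infinitely often, so that $k=\delta$ and $p(l)=r^l$. Recall that $m=(n-1)/(r-1)$. If $u$ divides $\delta$, we get $n\ge r^{\delta/u}$. If $u=2$ and $\delta=2s+1$, we get $n\ge r^s(r+1)/2\ge r^{\delta/2}$.

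Finally, let $s\ge3$ be odd. Take as leaves all $n=2^s$ words of length $s$ in $L,N$, with the sign $F$ at $L^s$ and $N^s$ and the sign $1$ elsewhere. The group contains $R=(L^{s-1}N)(NL^{s-2}N)\m$ and $SRS=(LNL^{s-3}N)\m(LNL^{s-2})$, which generate the subgroup of index $2$ in $\Gamma$. It also contains a word of odd length and an element of determinant $-1$, so it is $\Pi$. The leaves $V$ and $V'$ always have the same sign, so each word of length $s$ permutes the states $1,F$. Hence, over any $\alpha$, the runs starting from $1$ and from $F$ at the times $0,\ldots,s-1$ never meet, and $\delta=2s$.
\end{proof}

Theorems~\ref{thm:class} and~\ref{thm:typical} give the following trichotomy.

\begin{corollary}
For every slow algorithm $T$, exactly one of the following holds.
\begin{itemize}
\item $T$ is obtained from a basic algorithm by jumps, and no $\Sigma_T$-class splits.
\item $T$ is not of this form and $\delta=1$. The points whose $\Sigma_T$-class splits form a set of Hausdorff dimension strictly between $0$ and $1$.
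\item $\delta\ge2$, and the $\Sigma_T$-class of every nonquadratic irrational splits.
\end{itemize}
In particular, the Serret theorem holds almost everywhere iff $\delta=1$.
\end{corollary}

The condition in~\cite[Theorem~6.1]{panti} asks for a word that synchronizes the whole root component of Panti's transducer, rather than the fibre $Q$. It is not necessary. The pythagorean algorithm is basic, but its transducer maps onto a three-point set permuted by $L$ and $N$, and so cannot be synchronized.

\begin{remark}\label{rem:acc}
Let $E$ be the union of the intervals of some consecutive branches, and let $T_E$ be the first-return map to $E$, as in~\cite[Definition~2.2]{panti}. The tail-equivalence classes of $T_E$ correspond to those of $T$ whose orbits visit $E$ infinitely often. So all our upper bounds hold for $T_E$. If $E$ omits only one branch, as in the passage from the Farey map to the Gauss map, then only countably many points are lost. By Theorem~\ref{thm:class}(ii), $T_E$ then has the tail property iff $T$ does.

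For smaller $E$ this equivalence can fail, and we do not classify such accelerations. For instance, $T=\set{L,NLL,NLN,NN}$ lacks the tail property. But the word $LL$ sends all its states to $1$, so the return map to the interval of $NLL$ has it.
\end{remark}

\end{document}
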